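\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\ba}{\mathbf A}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\bomega}{{\boldsymbol\omega}}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Level two Demazure modules as graded limits]{Level two Demazure modules as graded limits:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brito, Chari and Moura determined the graded limit of an irreducible representation of quantum affine $\lie{sl}_{n+1}$ which is a tensor product of Kirillov--Reshetikhin modules of highest weights $2\omega_i$ and at most one further prime representation of Hernandez and Leclerc. They gave a presentation of the limit and identified it with a Demazure module of level two. We give a short proof of their theorem. The relations are read off from the poles of the highest weight. The matching bound on the dimension comes from moving the spectral parameters of the Kirillov--Reshetikhin factors. The prime case needs no separate treatment, and fusion products are not used.
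\end{abstract}

\maketitle

\section*{Introduction}

Under a mild condition on $\bpi$, an irreducible finite--dimensional representation $V(\bpi)$ of a quantum affine algebra can be specialized at $q=1$ \cite{CPweyl}. A shift of the loop variable then produces a cyclic module $L(\bpi)$ for the current algebra, called the graded limit. It has been related to Demazure modules for tensor products of fundamental representations \cite{CL,FoL}, for Kirillov--Reshetikhin modules \cite{CMkir,FoL} and for minimal affinizations \cite{Naoi2}.

Brito, Chari and Moura \cite{BCM} treated the prime representations of quantum affine $\lie{sl}_{n+1}$ found by Hernandez and Leclerc \cite{HL,HL2}, together with their irreducible tensor products with Kirillov--Reshetikhin modules of highest weights $2\omega_i$. They proved that $L(\bpi)$ has a short presentation and is a Demazure module of level two. See \cite{BK} for an application, \cite{CDM} for type $D$ and \cite{BCKV} for a survey. One step of their proof, an embedding of Demazure modules, was generalized by Kus and Venkatesh \cite{KV}. Limits of tensor products having only Kirillov--Reshetikhin factors were described in all types by Naoi \cite{Naoi3}. We know of no other proof of the full theorem.

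The proof in \cite{BCM} has two stages. The prime case is settled first, by placing $L(\bpi)$ between a module given by relations and a submodule of a tensor product, a method which goes back to \cite{Moura}. The general case is then deduced from the fusion product decomposition of \cite{CSVW} and a rigidity theorem, which says that a quotient of a local Weyl module with the character of a level two Demazure module is that Demazure module.

We keep the two--sided method and remove the second stage, by means of two observations. The first is that all the required relations follow, directly in the general case, from one short computation with the poles of the Drinfeld currents. The second is that only an inequality of dimensions then remains, and the dimension of a tensor product does not depend on the spectral parameters of its factors. So we may move the Kirillov--Reshetikhin factors to a position where they cause no additional work.

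Section \ref{main} contains the statement, an outline of the proof and a closer comparison with earlier work. Each of the other three sections proves one step.

\section{The main result}\label{main}

We fix notation, following \cite{BCM}, and reduce the theorem to three steps.

\subsection{Current algebras and local Weyl modules}
Let $\lie g=\lie{sl}_{n+1}(\bc)=\lie n^-\oplus\lie h\oplus\lie n^+$ and $I=\{1,\dots,n\}$. Let $\alpha_i$ and $\omega_i$, $i\in I$, be the simple roots and fundamental weights, and $P^+$ the set of dominant integral weights. For a positive root $\alpha=\alpha_i+\dots+\alpha_j$, the corresponding $\lie{sl}_2$--triple is written $x^\pm_\alpha,h_\alpha$ or $x^\pm_{i,j},h_{i,j}$, and $x_i^\pm,h_i$ if $i=j$. Set $\lie g[t]=\lie g\otimes\bc[t]$.

The local Weyl module $W(\mu)$, $\mu\in P^+$, is the graded $\lie g[t]$--module generated by a vector $v$ with defining relations
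\begin{equation}\label{weyl}
\lie n^+[t]v=0,\qquad (h\otimes t^s)v=\delta_{s,0}\,\mu(h)v,\qquad (x_i^-)^{\mu(h_i)+1}v=0,
\end{equation}
for $h\in\lie h$, $s\ge0$ and $i\in I$.

\subsection{Demazure modules}
Let $\widehat{\lie g}\supset\lie g[t]$ be the affine Lie algebra, with canonical central element $K$, Weyl group $\widehat W$ and zeroth fundamental weight $\Lambda_0$. For a dominant integral weight $\Lambda$, let $V(\Lambda)$ be the irreducible integrable module of highest weight $\Lambda$. Given $\ell\ge1$ and $\mu\in P^+$, the $\widehat W$--orbit of $\mu+\ell\Lambda_0$ contains a unique dominant weight $\Lambda$, and the weight space $V(\Lambda)_{\mu+\ell\Lambda_0}$ is spanned by one vector $v_{\ell,\mu}$ (see \cite{Kac}). The $\lie g$--stable Demazure module of level $\ell$ is
$$D(\ell,\mu)=\bu(\lie g[t])\,v_{\ell,\mu}\subset V(\Lambda).$$
It is a finite--dimensional quotient of $W(\mu)$.

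\subsection{The representations $V(\bpi)$}\label{vpi}
Let $\bu_q$ be the quantum loop algebra of $\lie g$ over $\bc(q)$, with the conventions of \cite{CBraid}. All modules are of type one. We write $x^\pm_{i,r}$, $i\in I$, $r\in\bz$, for the Drinfeld generators and $\phi_i^\pm(z)=\sum_{r\ge0}\phi^\pm_{i,\pm r}z^{\mp r}$ for the Cartan currents.

Let $\cP^+_\bz$ be the free commutative monoid on the elements $\bomega_{i,a}$, $i\in I$, $a\in q^\bz$, and let $\wt:\cP_\bz^+\to P^+$ be the homomorphism sending $\bomega_{i,a}$ to $\omega_i$. For $\bpi\in\cP^+_\bz$, the irreducible finite--dimensional module $V(\bpi)$ is generated by a vector $v_\bpi$ of weight $\wt\bpi$ such that
\begin{equation}\label{hw}
x^+_{i,r}v_\bpi=0,\qquad \phi_i^\pm(z)v_\bpi=\gamma_i(z)v_\bpi,\qquad \gamma_i(z)=\prod_a q\,\frac{z-q^{-2}a}{z-a}.
\end{equation}
The product runs over the factors $\bomega_{i,a}$ of $\bpi$ at the node $i$, with multiplicity, and is expanded in powers of $z^{\mp1}$.

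We use the following standard facts (see \cite{CPbanff,CBraid}). The module $V(\bpi)$ is spanned by monomials in the $x^-_{i,r}$ applied to $v_\bpi$, and a vector killed by all the $x^+_{i,r}$ is a multiple of $v_\bpi$. The module $V(\bpi_1\cdots\bpi_m)$ is a subquotient of $V(\bpi_1)\otimes\dots\otimes V(\bpi_m)$. Multiplying all the parameters $a$ in $\bpi$ by the same element twists $V(\bpi)$ by an automorphism of $\bu_q$, and so preserves the dimension. Finally, $\dim V(\bomega_{i,a})=\binom{n+1}{i}$.

\subsection{The graded limit $L(\bpi)$}\label{lpi}
Let $\ba=\bc[q,q^{-1}]$ and let $\bu_\ba\subset\bu_q$ be Lusztig's form, with scalars extended to $\ba$. It is a Hopf subalgebra containing the $x_{i,r}^\pm$. By \cite[Section 4]{CPweyl}, for $\bpi\in\cP_\bz^+$ the $\ba$--module $V_\ba(\bpi)=\bu_\ba v_\bpi$ is free of rank $\dim V(\bpi)$. Its reduction modulo $q-1$ is a module for $\lie g\otimes\bc[t,t^{-1}]$ on which $x^\pm_{i,r}$ acts as $x_i^\pm\otimes t^r$. This module is generated by the image $\bar v_\bpi$ of $v_\bpi$, and $(h\otimes t^r)\bar v_\bpi=(\wt\bpi)(h)\bar v_\bpi$ for $h\in\lie h$, $r\in\bz$.

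The $\lie g[t]$--module $L(\bpi)$ is the same space, with $x\otimes t^r$ acting as $x\otimes(t-1)^r$. A finite--dimensional module for the loop algebra is killed by $\lie g\otimes J$ for some non--zero ideal $J$, and $\bc[t]$ maps onto $\bc[t,t^{-1}]/J$. Hence $\bar v_\bpi$ generates $L(\bpi)$, and $L(\bpi)$ is a quotient of $W(\wt\bpi)$ of dimension $\dim V(\bpi)$.

\subsection{The set $\cP^+_\bz(1)$ and the modules $M(\nu,\lambda)$}
Let $P^+(1)$ be the set of weights $\lambda=\omega_{i_1}+\dots+\omega_{i_k}$ with $k\ge0$ and $i_1<\dots<i_k$. Every element of $P^+$ is uniquely of the form $2\nu+\lambda$ with $\nu\in P^+$ and $\lambda\in P^+(1)$.

\begin{defn}
The set $\cP^+_\bz(1)$ consists of the products $\bomega_{i_1,a_1}\cdots\bomega_{i_k,a_k}$, with $k\ge0$, $i_1<\dots<i_k$ and $a_p=q^{c_p}$, for which there are signs $\epsilon_1,\dots,\epsilon_k\in\{\pm1\}$ such that
\begin{equation}\label{alt}
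\epsilon_{p+1}=-\epsilon_p,\qquad c_{p+1}-c_p=\epsilon_{p+1}(i_{p+1}-i_p+2),\qquad 1\le p<k.
\end{equation}
\end{defn}

For $\nu\in P^+$ and $\lambda=\omega_{i_1}+\dots+\omega_{i_k}\in P^+(1)$, let $M(\nu,\lambda)$ be the graded quotient of $W(2\nu+\lambda)$ defined by
\begin{gather}
\label{rel1}(x_i^-\otimes t^{(\nu+\lambda)(h_i)})v=0,\qquad i\in I,\\
\label{rel2}(x^-_{i_p,i_{p+1}}\otimes t^{\nu(h_{i_p,i_{p+1}})+1})v=0,\qquad 1\le p<k.
\end{gather}
(In \cite[Section 1.9]{BCM} the exponent in \eqref{rel1} is misprinted outside the parenthesis. The form above is the one used in the proofs there.)

\subsection{The theorem}
The following combines Theorem 1 and Proposition 1.11 of \cite{BCM}.

\begin{thm}\label{first}
Suppose that $V(\bpi)$ is isomorphic to the tensor product, in some order, of a module $V(\bpi_0)$ with $\bpi_0\in\cP_\bz^+(1)$, possibly trivial, and of any number of modules $V(\bomega_{i,b}\bomega_{i,bq^2})$ with $i\in I$, $b\in q^\bz$. Write $\wt\bpi=\mu=2\nu+\lambda$ with $\nu\in P^+$ and $\lambda\in P^+(1)$. Then, as $\lie g[t]$--modules,
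$$L(\bpi)\cong M(\nu,\lambda)\cong D(2,\mu).$$
In particular, $L(\bpi)$ is graded.
\end{thm}

We keep this notation from now on, and write $\bpi_0=\bomega_{i_1,a_1}\cdots\bomega_{i_k,a_k}$ with $c_p,\epsilon_p$ as in \eqref{alt}. Thus $\lambda=\wt\bpi_0$, and $\bpi$ is the product of $\bpi_0$ and, for each $i\in I$, of $\nu(h_i)$ factors of the form $\bomega_{i,b}\bomega_{i,bq^2}$.

\subsection{An outline of the proof}
We prove the following statements in Sections \ref{poles}, \ref{presentation} and \ref{bound}, respectively.
\begin{enumerate}
\item[(i)] $L(\bpi)$ is a quotient of $M(\nu,\lambda)$.
\item[(ii)] $M(\nu,\lambda)$ is a quotient of $D(2,\mu)$.
\item[(iii)] $\dim V(\bpi)\ge\dim D(2,\mu)$.
\end{enumerate}
Since $\dim L(\bpi)=\dim V(\bpi)$, the two surjections are then isomorphisms, and Theorem \ref{first} follows.

\subsection{The relation with earlier work}
Besides the general facts above, we quote four results: the Joseph--Mathieu presentation of Demazure modules, Garland's identity, the cyclicity criterion for tensor products of fundamental representations, and the dimension of $W(\mu)$. They are stated in Sections \ref{known1} and \ref{known2}. The proof in \cite{BCM} also rests on all four, the first two entering through \cite{CV}.

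No result of \cite{BCM} is used. We also do without the following ingredients of that paper: the rigidity theorem which occupies its Section 5, the decomposition theorem of \cite{CSVW}, the refined presentation and the exact sequences of $\lie{sl}_2[t]$--modules of \cite{CV}, the classification of evaluation representations, and the inductive construction of Weyl group elements in its Sections 3.7 and 3.8.

Several ideas are borrowed. The splitting of $\bpi_0$ into its odd and even parts, and the comparison of $D(2,\mu)$ with a tensor product of two modules of level one, come from \cite{BCM}. In particular, the statement of Lemma \ref{chamber} is \cite[Theorem 4]{BCM} (see also \cite{KV}), and only the short proof differs. The function $\kappa$ in Section \ref{move} is essentially a height function of \cite{HL2}, and the new positions of the Kirillov--Reshetikhin factors are those of the frozen variables there. Section \ref{presentation} condenses the commutator argument of \cite[Section 4.5]{BCM} and the use of Garland's identity in \cite{CV}. The poles of Drinfeld currents, on which Section \ref{poles} relies, have been studied for other purposes in \cite{GW,Negut}.

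\section{Poles and relations in the graded limit}\label{poles}

This section proves step (i).

\subsection{Two Drinfeld relations}
For $g=\sum_s g_sw^s\in\bc(q)[w,w^{-1}]$, set $x_l^-[g]=\sum_s g_sx^-_{l,s}$. We extend this notation coefficientwise to series in $z$ whose coefficients are Laurent polynomials in $w$. The defining relations of $\bu_q$ say that
\begin{equation}\label{dr1}
(q-q^{-1})\,\bigl[x^+_{m,r},\,x_l^-[g]\bigr]=\delta_{l,m}\cdot\text{constant term of }\ z^rg(z)\bigl(\phi_l^+(z)-\phi_l^-(z)\bigr),
\end{equation}
that $\phi_l^\pm(z)$ commutes with $x^-_m[g]$ if $|l-m|>1$, and that
\begin{equation}\label{dr2}
\phi_l^\pm(z)\,x_m^-[g]=x_m^-\Bigl[\frac{qz-w}{z-qw}\,g(w)\Bigr]\,\phi_l^\pm(z)\qquad\text{if } |l-m|=1.
\end{equation}
The fraction is expanded in powers of $z^{\mp1}$.

\subsection{The key lemma}\label{key}
The next statement holds for every $\bpi\in\cP^+_\bz$, with $\gamma_l$ as in \eqref{hw}.

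\begin{lem}
Let $1\le i\le j\le n$. Let $f_i,\dots,f_j\in\bc(q)[z]$ be non--zero polynomials with all their roots in $q^\bz$, and set $f_{j+1}=1$. Assume that
$$\rho_l(z)=\frac{f_l(z)\gamma_l(z)}{f_{l+1}(q^{-1}z)}$$
is a polynomial for $i\le l\le j$. Then $(x^-_{i,j}\otimes t^{\deg f_i})\bar v_\bpi=0$ in $L(\bpi)$.
\end{lem}

\begin{proof}
Let $E_l\subset V(\bpi)$ be the sum of the weight spaces of weights $\wt\bpi-\sum_{m\in S}\alpha_m$, where $S$ runs over the subsets of $\{l+1,\dots,j\}$. It is stable under all the $x^+_{m,r}$. It is spanned by the vectors obtained from $v_\bpi$ by applying monomials in the $x^-_{m,r}$, $l<m\le j$, in which each node $m$ occurs at most once. We prove by downward induction on $l=j,\dots,i$ that
\begin{equation}\label{claim}
x_l^-[gf_l]\,E_l=0\qquad\text{for all } g\in\bc(q)[w,w^{-1}].
\end{equation}

We first check that $f_l(z)\phi_l^+(z)$ and $f_l(z)\phi_l^-(z)$ agree on each spanning vector $e$ of $E_l$. If the node $l+1$ does not occur in $e$, as is always the case for $l=j$, both act by the polynomial $f_l\gamma_l$. Otherwise $e=Yx^-_{l+1,r}y$, where $y\in E_{l+1}$ and $Y$ commutes with $\phi_l^\pm(z)$. We have $\phi_l^\pm(z)y=\gamma_l(z)y$, so \eqref{dr2} gives
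$$f_l(z)\phi_l^\pm(z)\,e=\rho_l(z)\,Y\,x^-_{l+1}\Bigl[(qz-w)\,\frac{f_{l+1}(q^{-1}z)-f_{l+1}(w)}{z-qw}\,w^r\Bigr]\,y .$$
Here we have inserted the term $f_{l+1}(w)$, which contributes zero by \eqref{claim} for $l+1$. The fraction is now a polynomial in $z$ and $w$. Hence the right hand side does not depend on the sign, as required.

By \eqref{dr1}, it follows that $x_l^-[gf_l]$ commutes on $E_l$ with every $x^+_{m,r}$. So the space $x_l^-[gf_l]E_l$ is stable under all the $x^+_{m,r}$. It is spanned by vectors of weights less than $\wt\bpi$. If it were non--zero, a vector of maximal weight in it would be killed by all the $x^+_{m,r}$ without being a multiple of $v_\bpi$. This proves \eqref{claim}.

Rescale $f_i$ to be monic and let $N=\deg f_i$. Then $x_i^-[f_i]$ lies in $\bu_\ba$ and acts on $L(\bpi)$ as $x_i^-\otimes t^N$. By \eqref{claim} it kills the image of $E_i\cap V_\ba(\bpi)$. This image contains $\bar v_\bpi$, which settles the case $i=j$. If $i<j$, it also contains $x^-_{i+1,j}\bar v_\bpi$, so $\bar v_\bpi$ is killed by $[x_i^-\otimes t^N,x^-_{i+1,j}]$. This is a non--zero multiple of $x^-_{i,j}\otimes t^N$.
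\end{proof}

Relations \eqref{dr1} and \eqref{dr2} are unchanged when the numbering of the nodes is reversed. The lemma therefore also holds with the interval $[i,j]$ read in the opposite direction.

\subsection{Proof of step (i)}
By Section \ref{lpi}, it suffices to check \eqref{rel1} and \eqref{rel2} for $\bar v_\bpi$. A factor $\bomega_{l,b}\bomega_{l,bq^2}$ of $\bpi$ contributes to $\gamma_l$ the function
$$q^2\,\frac{z-q^{-2}b}{z-q^2b},$$
which has only one pole. Let $d_l(z)$ be the product of these $\nu(h_l)$ denominators, multiplied by $z-a_p$ if $l=i_p$. Then $\deg d_l=(\nu+\lambda)(h_l)$. Moreover $d_l\gamma_l$ is a polynomial, and it is divisible by $z-q^{-2}a_p$ if $l=i_p$. Lemma \ref{key} with $i=j$ and $f_i=d_i$ gives \eqref{rel1}.

For \eqref{rel2}, let $i=i_p$ and $j=i_{p+1}$. By \eqref{alt}, after reversing the numbering if necessary, we may assume that $a_p=q^{j-i+2}a_{p+1}$. Starting from $f_{j+1}=1$, define
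$$f_l(z)=d_l(z)f_{l+1}(q^{-1}z)\quad(i<l\le j),\qquad f_i(z)=\frac{d_i(z)f_{i+1}(q^{-1}z)}{z-q^{-2}a_p}.$$
Since $f_j$ vanishes at $a_{p+1}$, the polynomial $f_{i+1}(q^{-1}z)$ vanishes at $q^{j-i}a_{p+1}=q^{-2}a_p$. So $f_i$ is a polynomial, of degree
$$(\nu+\lambda)(h_{i,j})-1=\nu(h_{i,j})+1.$$
The functions $\rho_l=d_l\gamma_l$ for $l>i$ and $\rho_i=d_i\gamma_i/(z-q^{-2}a_p)$ are polynomials. Lemma \ref{key} now gives \eqref{rel2}.\hfill\qedsymbol

\section{The Demazure relations in $M(\nu,\lambda)$}\label{presentation}

This section proves step (ii).

\subsection{Two known results}\label{known1}
The first is the presentation of Demazure modules due to Joseph and Mathieu \cite{Joseph,Mathieu}, in the form for current algebras given in \cite{FoL,Naoi}.

\begin{prop}
The $\lie g[t]$--module $D(\ell,\mu)$ is the quotient of $W(\mu)$ by the relations
$$(x_\alpha^-\otimes t^s)^{\max\{0,\,\mu(h_\alpha)-\ell s\}+1}v=0,$$
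for all positive roots $\alpha$ and all $s\ge1$.\hfill\qedsymbol
\end{prop}

The second is Garland's identity \cite{Garland}, \cite[Lemma 1.3]{CPweyl}. Set $X_\alpha(u)=\sum_{a\ge0}(x^-_\alpha\otimes t^a)u^a$.

\begin{lem}
Let $v$ satisfy \eqref{weyl}. For $p\ge1$ and $a\ge0$, the coefficient of $u^a$ in $X_\alpha(u)^pv$ is a scalar multiple of $(x_\alpha^+\otimes t)^a(x_\alpha^-)^{a+p}v$.\hfill\qedsymbol
\end{lem}

\subsection{Proof of step (ii)}
Let $v$ be the generator of $M(\nu,\lambda)$. Fix $\alpha=\alpha_i+\dots+\alpha_j$ and write $m=\mu(h_\alpha)$ and $X=X_\alpha(u)$. We claim that, as series in $u$,
\begin{equation}\label{degrees}
\deg Xv\le\lceil m/2\rceil-1,\qquad \deg X^pv\le m-p\quad(p\ge2),
\end{equation}
where $\deg0=-\infty$. The second bound follows from Lemma \ref{known1}, because $\bu(\lie g)v$ is finite--dimensional and so $(x_\alpha^-)^{m+1}v=0$.

For the first bound, group the nodes $i_p$ which lie in $[i,j]$ into consecutive pairs, leaving at most one over. Cut $[i,j]$ into the intervals spanned by these pairs and the remaining single nodes. For each piece, \eqref{rel2} or \eqref{rel1} provides an element $x_\beta^-\otimes t^a$ which kills $v$, where $\beta$ is the sum of the simple roots in the piece. The exponents add up to $\nu(h_\alpha)+\lceil\lambda(h_\alpha)/2\rceil=\lceil m/2\rceil$. The iterated bracket of these elements shows that $(x_\alpha^-\otimes t^{\lceil m/2\rceil})v=0$. Brackets with $h_\alpha\otimes t$ give the same for all higher powers of $t$, and \eqref{degrees} is proved.

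Now let $s\ge1$ and $r=\max\{0,m-2s\}+1$. Then $\lceil m/2\rceil-s<r$, and $m-sp<r$ for $p\ge2$. So \eqref{degrees} gives
$$\deg X^pv<r+(s-1)p\qquad\text{for all } p\ge0,$$
the case $p=0$ being trivial. Let $Y=\sum_{a<s}(x_\alpha^-\otimes t^a)u^a$. It commutes with $X$ and has degree $s-1$, so $\deg Y^{r-p}X^pv<sr$ for $0\le p\le r$. By the binomial theorem, the coefficient of $u^{sr}$ in $(X-Y)^rv$ is zero. This coefficient is $(x_\alpha^-\otimes t^s)^rv$. Hence $v$ satisfies the relations of Proposition \ref{known1} for $\ell=2$.\hfill\qedsymbol

\section{A lower bound for the dimension}\label{bound}

This section proves step (iii).

\subsection{Two more known results}\label{known2}
Part (a) below is a weak form of the cyclicity criterion of \cite{AK} and \cite[Theorem 3, Corollary 5.1]{CBraid}. Part (b) is its dual, since duality reverses the order of the factors, replaces each node $j$ by $n+1-j$ and multiplies all parameters by the same element.

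\begin{prop}
Let $T=V(\bomega_{j_1,q^{e_1}})\otimes\dots\otimes V(\bomega_{j_m,q^{e_m}})$, and let $T'$ be the submodule generated by the tensor product of the highest weight vectors.
\begin{enumerate}
\item[(a)] If $e_s-e_r\le|j_r-j_s|$ for all $r<s$, then $T'=T$.
\item[(b)] If $e_r-e_s\le|j_r-j_s|$ for all $r<s$, then $T'\cong V(\bomega_{j_1,q^{e_1}}\cdots\bomega_{j_m,q^{e_m}})$.\hfill\qedsymbol
\end{enumerate}
\end{prop}

We also need the formula of Chari and Loktev \cite{CL}:
\begin{equation}\label{cl}
\dim W(\eta)=\prod_{i\in I}\binom{n+1}{i}^{\eta(h_i)},\qquad\eta\in P^+.
\end{equation}

\subsection{The weights $\mu^-$ and $\mu^+$}\label{chamber}
Set
$$\mu^\pm=\nu+\sum_{p:\ \epsilon_p=\pm1}\omega_{i_p},\qquad\text{so that}\quad\mu=\mu^-+\mu^+.$$

\begin{lem}
The $\lie g[t]$--submodule of $D(1,\mu^-)\otimes D(1,\mu^+)$ generated by $v_{1,\mu^-}\otimes v_{1,\mu^+}$ is isomorphic to $D(2,\mu)$.
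\end{lem}

\begin{proof}
Choose $\sigma\in\widehat W$ such that $\Lambda=\sigma(\mu+2\Lambda_0)$ is dominant, and set $\Lambda^\pm=\sigma(\mu^\pm+\Lambda_0)$. Because the signs $\epsilon_p$ alternate, $\mu^+-\mu^-=\sum_p\epsilon_p\omega_{i_p}$ takes only the values $0,\pm1$ on the real coroots $\pm h_\alpha+rK$. These coroots are permuted by $\widehat W$. So, on each simple coroot, the values of $\Lambda^-$ and $\Lambda^+$ are integers which differ by at most one and have a non--negative sum. Both values are therefore non--negative, that is, $\Lambda^-$ and $\Lambda^+$ are dominant.

The product of the highest weight vectors generates a copy of $V(\Lambda)$ in $V(\Lambda^-)\otimes V(\Lambda^+)$. Applying a lift of $\sigma^{-1}$, we see that this copy contains $v_{1,\mu^-}\otimes v_{1,\mu^+}$, which spans its weight space of weight $\mu+2\Lambda_0$.
\end{proof}

\subsection{Moving the spectral parameters}\label{move}
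Set $\kappa(i_p)=c_p-\epsilon_p$. By \eqref{alt},
$$\kappa(i_{p+1})-\kappa(i_p)=\epsilon_{p+1}(i_{p+1}-i_p).$$
Extend $\kappa$ to $I$, linearly between consecutive nodes $i_p$ and by constants beyond $i_1$ and $i_k$. If $k=0$, take $\kappa=0$. Then $\kappa$ takes integer values and
\begin{equation}\label{lip}
|\kappa(i)-\kappa(j)|\le|i-j|,\qquad i,j\in I.
\end{equation}
Define $\bpi^\pm=\prod_{i\in I}(\bomega_{i,q^{\kappa(i)\pm1}})^{\mu^\pm(h_i)}$. Since $\kappa(i_p)+\epsilon_p=c_p$, we have
\begin{equation}\label{moved}
\bpi^-\bpi^+=\bpi_0\prod_{i\in I}\bigl(\bomega_{i,q^{\kappa(i)-1}}\,\bomega_{i,q^{\kappa(i)+1}}\bigr)^{\nu(h_i)}.
\end{equation}
Thus $V(\bpi^-\bpi^+)$ is a subquotient of
$$V(\bpi_0)\otimes\bigotimes_{i\in I}V\bigl(\bomega_{i,q^{\kappa(i)-1}}\,\bomega_{i,q^{\kappa(i)+1}}\bigr)^{\otimes\nu(h_i)}.$$
The dimension of $V(\bomega_{i,b}\bomega_{i,bq^2})$ does not depend on $b$ (Section \ref{vpi}). By the hypothesis of Theorem \ref{first}, this tensor product therefore has the same dimension as $V(\bpi)$, and so
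\begin{equation}\label{ineq}
\dim V(\bpi)\ge\dim V(\bpi^-\bpi^+).
\end{equation}

\subsection{Proof of step (iii)}
By \eqref{lip}, both parts of Proposition \ref{known2} apply to the factors of $\bpi^-$, and also to those of $\bpi^+$. So each $V(\bpi^\pm)$ is a tensor product of fundamental representations. By \eqref{cl}, the surjection $W(\mu^\pm)\to L(\bpi^\pm)$ is then an isomorphism, and we obtain maps of $\lie g[t]$--modules
\begin{equation}\label{levelone}
L(\bpi^\pm)\to D(1,\mu^\pm),\qquad \bar v_{\bpi^\pm}\mapsto v_{1,\mu^\pm}.
\end{equation}
Since $(\kappa(i)-1)-(\kappa(j)+1)\le|i-j|$, part (b) of the proposition also applies to the factors of $\bpi^-$ followed by those of $\bpi^+$. Hence
$$V(\bpi^-\bpi^+)\cong\bu_q(v_{\bpi^-}\otimes v_{\bpi^+})\subset V(\bpi^-)\otimes V(\bpi^+).$$

Let $C$ be the submodule of $L(\bpi^-)\otimes L(\bpi^+)$ generated by $\bar v_{\bpi^-}\otimes\bar v_{\bpi^+}$. The coproduct of $\bu_\ba$ specializes to the usual one, so a basis of $C$ lifts to vectors of $\bu_\ba(v_{\bpi^-}\otimes v_{\bpi^+})$. These vectors lie in the free $\ba$--module $V_\ba(\bpi^-)\otimes_\ba V_\ba(\bpi^+)$ and are linearly independent modulo $q-1$. They are therefore linearly independent over $\bc(q)$. On the other hand, $C$ maps onto $D(2,\mu)$, by \eqref{levelone} and Lemma \ref{chamber}. Together with \eqref{ineq}, this gives
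$$\dim V(\bpi)\ \ge\ \dim V(\bpi^-\bpi^+)\ \ge\ \dim C\ \ge\ \dim D(2,\mu).$$
This proves step (iii), and with it Theorem \ref{first}.\hfill\qedsymbol

\begin{rem}
The tensor product decomposition of $V(\bpi)$ was needed only for \eqref{ineq}; step (i) used nothing but the factorization of $\bpi$. Given any $\nu\in P^+$ and $\lambda\in P^+(1)$, we may therefore choose $\bpi_0\in\cP_\bz^+(1)$ of weight $\lambda$ and apply the three steps to the element \eqref{moved} itself. This gives $D(2,2\nu+\lambda)\cong M(\nu,\lambda)\cong L(\bpi^-\bpi^+)$, and recovers the result of \cite{BCM} that every $\lie g$--stable Demazure module of level two is a graded limit.
\end{rem}

\end{document}
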